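\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ol}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Orth}{O}

\begin{document}

\title[Igusa-type functions and Euler's identity]{Igusa-type functions
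of finite formed spaces and Euler's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Klopsch and Voll showed that the Igusa-type functions which record the
numbers of non-degenerate flags in finite symplectic, unitary and
quadratic spaces satisfy functional equations. We give a short proof
of their theorem, for all three geometries and in every
characteristic. Once the flag numbers are written in terms of
coefficients of power series, the functional equations reduce to
Euler's formula for the reciprocal of the $q$-exponential series.

With skew-commuting variables, the same argument proves the second
theorem of Klopsch and Voll, on flags of sesquilinear forms, and
extends it to flags of quadratic forms.
\end{abstract}

\maketitle

\section{Introduction and discussion of results}

\subsection{General introduction}
Many rational functions that count algebraic objects change only by a
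signed monomial when their variables are inverted. For the $p$-adic
integrals studied by Igusa~\cite{Ig}, the reason is multiplication by
the longest element of a Weyl group. Klopsch and Voll~\cite{KV} found
such a symmetry in the numbers of non-degenerate flags in a finite
symplectic, unitary or quadratic space. The purpose of this paper is
to give a simple proof of their result, which is
Theorem~\ref{thm_A} below.

The difficult case is that of quadratic spaces, for which we know of
two earlier proofs. The one in \cite[Section~4]{KV} sorts the types of
flags into the fibres of a `bisecting map' and establishes two systems
of inversion equations, whose coefficients count refinements of
truncated compositions. The other combines Igusa's argument with a
formula for the flag numbers as signed sums over permutations,
weighted by the so-called odd length. This formula was conjectured in
\cite{KV} and proved by Brenti and Carnevale~\cite{BC}; see
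Stembridge~\cite{Ste} for further work on odd length.

We need neither the bisecting map nor any permutation statistic. Up to
a common factor, the normalised flag numbers are products of
coefficients of a single power series or, for quadratic spaces, signed
sums of two such products. Inverting the auxiliary variables of the
Igusa-type function replaces each series by its reciprocal. By Euler's
identity, so does inverting $q$, up to a rescaling. The two effects
cancel, and this is the functional equation. Beyond linear algebra,
the only results we quote are the classification of finite formed
spaces and the orders of their isometry groups.

The tools are classical. Counting chains by means of Eulerian
generating functions and their reciprocals is the theme of Stanley's
work on binomial posets~\cite{Sta}. The expansion behind
Lemma~\ref{lem_inv} is the familiar relation between complete and
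elementary non-commutative symmetric functions~\cite{GKLLRT}.
Exponential series in skew-commuting variables go back to
Sch\"utzenberger~\cite{Sch}, and such variables are commonly used to
count filtrations in the theory of Hall algebras; cf.~\cite{Rei}. The
recent work closest in method is that of Adin and Bauer~\cite{AB}.
Inspired by an idea of Sanyal, they use generalised zeta and M\"obius
matrices to prove reciprocity for skew Hall--Littlewood--Schubert
series, a family which includes the generalised Igusa functions
of~\cite{CSV}. Our contribution is to find series which bring formed
spaces within reach of these tools; see in particular
Lemma~\ref{lem_PQ} and Proposition~\ref{prop_orth}.

\subsection{Detailed statement of results}

\subsubsection{Theorem~\ref{thm_A}}
A \emph{formed space} $\calV$ is a vector space of dimension $n\geq1$
over a finite field $\F$, together with an alternating bilinear, a
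hermitian or a quadratic form. We speak of the symplectic, the unitary
and the orthogonal case. We write $|\F|=q^{2\gamma}$, where $\gamma=1$
in the unitary case and $\gamma=1/2$ in the other two.

An alternating or hermitian form is \emph{non-degenerate} if its
radical is zero. A quadratic form $f$ is \emph{non-degenerate} if it
vanishes at no non-zero vector in the radical of its polar form
$f(x+y)-f(x)-f(y)$. For odd $q$ this just says that the radical is
zero. A non-degenerate quadratic space of even dimension has
\emph{sign} $\epsilon=1$ if it is an orthogonal sum of hyperbolic
planes, and sign $\epsilon=-1$ otherwise.

Let $\calV$ be non-degenerate. For
$J\subseteq[n-1]:=\{1,\dots,n-1\}$, let $a^J_\calV(q)$ be the number
of \emph{non-degenerate flags of type $J$}, that is, of chains of
non-degenerate subspaces whose set of dimensions is $J$. We shall see
that it is a polynomial in $q$. Put
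$$
\alpha^J_\calV(q^{-1}):=a^J_\calV(q)/q^{\deg a^J_\calV},
$$
to be read as $0$ if $a^J_\calV=0$. Throughout the paper,
$(F_J(\bfX))_{J\subseteq[n-1]}$ is an arbitrary family of rational
functions in variables $\bfX=(X_i)_i$, over a field of characteristic
zero, with the \emph{inversion property}
\begin{equation}\tag{IP}\label{IP}
F_J(\bfX^{-1})=(-1)^{|J|}\sum_{K\subseteq J}F_K(\bfX)
\qquad\text{for all }J\subseteq[n-1].
\end{equation}
The standard example is $F_J=\prod_{j\in J}X_j/(1-X_j)$. The
\emph{Igusa-type function} of $\calV$ is
$$
\Ig_\calV(q^{-1},\bfX):=\sum_{J\subseteq[n-1]}
\alpha^J_\calV(q^{-1})F_J(\bfX).
$$

\begin{thmx}[{\cite[Theorem~A]{KV}}]\label{thm_A}
Every non-degenerate formed space $\calV$ satisfies
$$
\Ig_\calV(q,\bfX^{-1})=\lambda(\calV)\,\Ig_\calV(q^{-1},\bfX),
$$
where $\lambda(\calV)=(-1)^aq^b$, with $a$ and $b$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
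\begin{tabular}{|c|c|c||c|c|}\hline
\textup{case} & $n$ & $\epsilon$ & $a$ & $b$\\\hline
\textup{symplectic} & $2m$ & & $m-1$ & $m(m-1)$\\
\textup{unitary} & $n$ & & $\binom n2+n-1$ & $\binom n2$\\
\textup{orthogonal} & $2m+1$ & & $m$ & $m(m+1)$\\
\textup{orthogonal} & $2m$ & $1$ & $m+1$ & $m^2$\\
\textup{orthogonal} & $2m$ & $-1$ & $m$ & $m^2$\\\hline
\end{tabular}
\end{center}
\end{thmx}

\subsubsection{Theorem~\ref{thm_B}}
Let $V$ be an $n$-dimensional vector space over $\F$, and let
$I=\{i_1<\dots<i_r\}\subseteq[n-1]$. A \emph{flag of forms} $\bfB$ of
type $I$ on $V$ is a chain
$$
0=R_0\subset R_1\subset\dots\subset R_{r+1}=V,\qquad
\dim R_\rho=i_\rho\quad(1\leq\rho\leq r),
$$
together with a non-degenerate form on each \emph{layer}
$\calV_\rho:=R_\rho/R_{\rho-1}$. The forms are all alternating, all
hermitian or all quadratic. A subspace $U\subseteq V$ is
\emph{non-degenerate} if each of its layers
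$$
\gr_\rho U:=((U\cap R_\rho)+R_{\rho-1})/R_{\rho-1}\subseteq\calV_\rho
$$
is non-degenerate (possibly zero). We define $a^J_{(V,\bfB)}$,
$\alpha^J_{(V,\bfB)}$ and $\Ig_{(V,\bfB)}$ as before.

For alternating and hermitian forms these are the notions
of~\cite{KV}. There the form on $\calV_\rho$ is viewed as a form on
$R_\rho$ with radical $R_{\rho-1}$, and non-degeneracy is defined
recursively through $U\cap R_\rho$ and $(U+R_\rho)/R_\rho$. The layers
of these two spaces together are the layers of $U$, so the recursion
unwinds to the condition above.

Let $\widetilde\bfB$ be a flag of forms with the same layers as $\bfB$
in reverse order. Its type is $\{n-i\mid i\in I\}$. Put
$$
d(I):=(i_2-i_1)i_1+\dots+(n-i_r)i_r .
$$

\begin{thmx}[{\cite[Theorem~B]{KV}}]\label{thm_B}
If $\bfB$ is a flag of alternating or hermitian forms of type $I$,
then
$$
\Ig_{(V,\bfB)}(q,\bfX^{-1})=
(-1)^aq^b\,\Ig_{(V,\widetilde\bfB)}(q^{-1},\bfX).
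$$
In the symplectic case $n=2m$, $a=m-1$ and $b=m(m-1)+d(I)/2$. In the
unitary case $b=\binom n2+d(I)$ and $a=n-1+b$.
\end{thmx}

\subsubsection{Theorem~\ref{thm_C}}
Klopsch and Voll leave open the extension of Theorem~\ref{thm_B} to
the orthogonal case. Our argument gives it with no extra work: we
obtain Theorem~\ref{thm_B} as a special case of the following
statement.

\begin{thmx}\label{thm_C}
If $\bfB$ is a flag of alternating, hermitian or quadratic forms of
type $I$, with layers $\calV_1,\dots,\calV_{r+1}$, then
$$
\Ig_{(V,\bfB)}(q,\bfX^{-1})=(-1)^r q^{2\gamma d(I)}
\lambda(\calV_1)\cdots\lambda(\calV_{r+1})\,
\Ig_{(V,\widetilde\bfB)}(q^{-1},\bfX).
$$
\end{thmx}

\subsection{Organisation and notation}
Section~\ref{sec_series} contains the formal part of the argument.
Sections~\ref{sec_su} and~\ref{sec_orth} count flags and complete the
proof of Theorem~\ref{thm_A}. Section~\ref{sec_flags} is needed only
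for Theorems~\ref{thm_B} and~\ref{thm_C}. Two examples are worked out
in the Appendix.

\medskip
\begin{center}
\begin{tabular}{l|l}
$t$ & $q^{-1}$, treated as an indeterminate\\
$\ol{g}$ & the image of $g\in\Q(t)$ under $t\mapsto t^{-1}$\\
$(Y)_h$ & the product $(1-Y)(1-Y^2)\cdots(1-Y^h)$\\
$A_k$ & the coefficient of $z^k$ in a power series $A(z)$\\
$\ol A(z)$ & the series $\sum_k\ol{A_k}\,z^k$
\end{tabular}
\end{center}
\medskip

The \emph{parts} of $J=\{j_1<\dots<j_s\}\subseteq[n-1]$ are the
numbers $k_\sigma:=j_\sigma-j_{\sigma-1}$ for $1\leq\sigma\leq s+1$,
where $j_0:=0$ and $j_{s+1}:=n$. We write
$$
A_J:=A_{k_1}A_{k_2}\cdots A_{k_{s+1}},\qquad
d(J):=\sum_{\sigma<\sigma'}k_\sigma k_{\sigma'} .
$$
The second formula agrees with the definition of $d(I)$ above. Both
depend on $n$, which will be clear from the context.

\section{Rational functions from power series}\label{sec_series}

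We first describe the effect of inverting the variables $\bfX$.
Non-commuting coefficients will occur only in Section~\ref{sec_flags}.

\begin{lemma}\label{lem_inv}
Let $A(z)$ be a power series with constant term $1$ over an
associative $\Q$-algebra, and let $A'(z):=A(z)^{-1}$. Then, with the
$F_J$ regarded as central scalars,
$$
\sum_{J\subseteq[n-1]}A_J\,F_J(\bfX^{-1})
=-\sum_{K\subseteq[n-1]}A'_K\,F_K(\bfX).
$$
\end{lemma}

\begin{proof}
The geometric series $A'=\sum_{i\geq0}(1-A)^i$ shows that $A'_k$ is
the sum of the terms $(-1)^iA_{l_1}\cdots A_{l_i}$ over all
compositions $(l_1,\dots,l_i)$ of $k$. To choose a composition of each
part of $K$ is to choose a set $J\supseteq K$, and $J$ has $|J|+1$
parts. Hence
$$
-A'_K=\sum_{K\subseteq J\subseteq[n-1]}(-1)^{|J|}A_J .
$$
Multiply by $F_K(\bfX)$, sum over $K$ and apply \eqref{IP}.
\end{proof}

\begin{definition}
Let $\theta\in\Q(t)$. A series $A\in1+z\,\Q(t)[[z]]$ is
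\emph{$\theta$-reciprocal} if $\ol A(z)^{-1}=A(\theta z)$.
\end{definition}

\begin{theorem}\label{thm_formal}
Suppose that there are finitely many $\theta$-reciprocal series $A$,
integers $c_A$ and a non-zero $w\in\Q(t)$ such that
\begin{equation}\label{eq_expansion}
w\,\alpha^J_\calV(t)=\sum_A c_A\,A_J
\qquad\text{for all }J\subseteq[n-1].
\end{equation}
Then
$\Ig_\calV(q,\bfX^{-1})=-\theta^n(w/\ol w)\,\Ig_\calV(q^{-1},\bfX)$.
\end{theorem}

\begin{proof}
Replacing $A(z)$ by $A(\theta z)$ multiplies each $A_J$ by $\theta^n$.
So Lemma~\ref{lem_inv}, applied to $\ol A$, gives
$\sum_J\ol{A_J}F_J(\bfX^{-1})=-\theta^n\sum_JA_JF_J(\bfX)$. Multiply
by $c_A$ and sum over $A$.
\end{proof}

All our reciprocal series come from Euler's series
$$
E_Y(z):=\sum_{h\geq0}\frac{z^h}{(Y)_h}.
$$

\begin{lemma}[Euler]\label{lem_Euler}
We have
\begin{align}
E_Y(Yz)&=(1-z)E_Y(z),\label{eq_shift}\\
E_{1/Y}(z)^{-1}&=E_Y(Yz).\label{eq_Euler}
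\end{align}
\end{lemma}

\begin{proof}
The first identity says that $(1-Y^h)/(Y)_h=1/(Y)_{h-1}$ for $h\geq1$.
It implies that $E_Y(Y^2z)=(1-Yz)E_Y(Yz)$ and
$E_{1/Y}(z)=(1-Yz)E_{1/Y}(Yz)$. Thus $E_{1/Y}(z)E_Y(Yz)$ is invariant
under $z\mapsto Yz$, and therefore equals its constant term~$1$.
\end{proof}

To evaluate $w/\ol w$ we shall use the identity
\begin{equation}\label{eq_ratio}
(Y^{-1})_h/(Y)_h=\prod_{i=1}^h(-Y^{-i})=(-1)^hY^{-\binom{h+1}2}.
\end{equation}

\begin{remark}[Normalisation]\label{rem_norm}
Suppose that $a^J_\calV(q)=q^Dg(q^{-1})$ for all prime powers $q$,
where $g\in\Q(t)$ and $g(0)=1$. A rational function over $\Q$ which is
integral at infinitely many integers is a polynomial, as division with
remainder shows. Hence $a^J_\calV$ is a monic polynomial of degree
$D$, and $\alpha^J_\calV=g$.
\end{remark}

\section{The symplectic and unitary case}\label{sec_su}

Put $Y:=(-t)^{1/\gamma}$ and $S(z):=E_Y(z^{1/\gamma})$. By
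\eqref{eq_Euler}, the series $S$ is $(-t)$-reciprocal.

\begin{proposition}\label{prop_su}
If $\calV$ is a non-degenerate symplectic or unitary space, then
$a^J_\calV(q)=|\F|^{d(J)}\alpha^J_\calV(t)$ and
$\alpha^J_\calV(t)=S_J/S_n$.
\end{proposition}

\begin{proof}
If $\calV$ is symplectic and $J$ has an odd part, then both
$a^J_\calV$ and $S_J$ vanish. Otherwise there is, up to isometry,
exactly one non-degenerate space of each dimension $k$ that occurs
below. Its isometry group has order
$$
g_k=q^{k(k+1)/2}(Y)_{k/2}\quad\text{(symplectic)},\qquad
g_k=q^{k^2}(Y)_k\quad\text{(unitary)};
$$
see \cite[Chapters~8 and~10]{Tay}. Non-degenerate flags of type $J$
correspond to ordered orthogonal decompositions of $\calV$ into spaces
of dimensions $k_1,\dots,k_{s+1}$. Any two such decompositions are
isometric summand by summand, so they form one orbit under the
isometry group. Since $n^2-\sum k_\sigma^2=2d(J)$, we get
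$$
a^J_\calV(q)=\frac{g_n}{g_{k_1}\cdots g_{k_{s+1}}}
=q^{2\gamma d(J)}\frac{S_J}{S_n}.
$$
Now apply Remark~\ref{rem_norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_A} in the symplectic and
unitary case]
Put $N:=\gamma n$. Theorem~\ref{thm_formal} applies with $\theta=-t$
and $w=S_n=1/(Y)_N$. By \eqref{eq_ratio},
\begin{equation}\label{eq_lambda}
-\theta^n\,w/\ol w=-Y^N(-1)^NY^{-\binom{N+1}2}
=(-1)^{N-1}Y^{-\binom N2}.
\end{equation}
This is $(-1)^{m-1}q^{m(m-1)}$ in the symplectic case and
$(-1)^{n-1}(-q)^{\binom n2}$ in the unitary case.
\end{proof}

\section{The orthogonal case}\label{sec_orth}

Here we need two series. Put $Y:=t^2$ and
$$
P(z):=(1+z)E_Y(z^2),\qquad Q(z):=E_Y(tz^2).
$$
Thus $P_{2h}=P_{2h+1}=1/(Y)_h$, while $Q_{2h}=t^h/(Y)_h$ and
$Q_{2h+1}=0$.

\begin{lemma}\label{lem_PQ}
The series $P$ and $Q$ are $(-1)$-reciprocal.
\end{lemma}

\begin{proof}
By \eqref{eq_Euler} and \eqref{eq_shift},
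\begin{align*}
\ol P(z)^{-1}&=\frac{E_Y(Yz^2)}{1+z}
=\frac{1-z^2}{1+z}\,E_Y(z^2)=P(-z),\\
\ol Q(z)^{-1}&=E_Y(Yt^{-1}z^2)=Q(-z).\qedhere
\end{align*}
\end{proof}

For $k\geq1$ and $\delta=\pm1$, put
$$
w_{k,\delta}:=P_k+\delta Q_k .
$$
For odd $k$ this equals $P_k$, whatever $\delta$ is. We may therefore
give odd-dimensional spaces an arbitrary sign in the formulae below.
For the rest of the section, $\calV$ is a non-degenerate quadratic
space of dimension $n$ and sign $\epsilon$, and $q$ is any prime
power.

\begin{proposition}\label{prop_orth}
We have $a^J_\calV(q)=q^{d(J)}\alpha^J_\calV(t)$ and
$$
\alpha^J_\calV(t)=\frac{P_J+\epsilon Q_J}{w_{n,\epsilon}} .
$$
\end{proposition}

This is a rearrangement of the product formulae in
\cite[Section~4]{KV}. We deduce the theorem from it and then give a
direct proof.

\begin{proof}[Proof of Theorem~\ref{thm_A} in the orthogonal case]
Theorem~\ref{thm_formal} applies with $\theta=-1$ and
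$w=w_{n,\epsilon}$. If $n=2m+1$, then $w=1/(Y)_m$, and
\eqref{eq_ratio} gives
$$
-\theta^n\,w/\ol w=(-1)^mq^{m(m+1)}.
$$
If $n=2m$, then $w=(1+\epsilon t^m)/(Y)_m$. As
$(1+\epsilon t^m)/(1+\epsilon t^{-m})=\epsilon t^m$, we get
\[
-\theta^n\,w/\ol w=-\epsilon(-1)^mq^{m^2}.\qedhere
\]
\end{proof}

To count flags we use two standard facts; see \cite[Chapter~11]{Tay}
and \cite[Section~2.5]{KL}.

\begin{enumerate}
\item[(O1)] A non-degenerate quadratic space over $\F_q$ is an
orthogonal sum of hyperbolic planes and an anisotropic space of
dimension at most $2$. In each positive even dimension there is one
isometry class of each sign. These spaces have non-degenerate polar
forms, and their signs multiply under orthogonal sums. In each odd
dimension there is one class if $q$ is even, and there are two,
distinguished by the discriminant, if $q$ is odd.

\item[(O2)] Let $W$ be non-degenerate of dimension $k\geq1$ and sign
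$\delta$. Put $\kappa:=1$ if $k$ is odd and $q$ is even, and
$\kappa:=2$ otherwise. Then
$$
|\Orth(W)|=\begin{cases}
\kappa\,q^{h^2}\prod_{i=1}^h(q^{2i}-1)&\text{if }k=2h+1,\\
\kappa\,q^{h^2-h}(q^h-\delta)\prod_{i=1}^{h-1}(q^{2i}-1)
&\text{if }k=2h.
\end{cases}
$$
In our notation, both lines read
$|\Orth(W)|=\kappa\,q^{\binom k2}/w_{k,\delta}$.
\end{enumerate}

The form on such a space $W$ has $q^{k-1}$ zeros if $k$ is odd, and
$q^{k-1}+\delta(q-1)q^{h-1}$ zeros if $k=2h$. Indeed, this holds for
the anisotropic spaces of dimensions $0$, $1$ and $2$, and adding a
hyperbolic plane changes the number $Z$ of zeros into $(q-1)q^k+qZ$.
The number of non-degenerate lines in $W$ is therefore $q^{k-1}$ or
$q^{k-1}(1-\delta t^h)$, respectively. In both cases it equals
\begin{equation}\label{eq_lines}
q^{k-1}P_{k-1}/w_{k,\delta}.
\end{equation}

\begin{lemma}\label{lem_sub}
Let $0<j<n$.
\begin{enumerate}
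\item[(i)] If $j$ is even, the number of non-degenerate subspaces of
$\calV$ of dimension $j$ and sign $\delta$ is
$\frac12\,q^{j(n-j)}\,w_{j,\delta}\,w_{n-j,\delta\epsilon}/
w_{n,\epsilon}$.
\item[(ii)] If $j$ is odd, the number of non-degenerate subspaces of
$\calV$ of dimension $j$ is
$q^{j(n-j)}P_jP_{n-j}/w_{n,\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be a non-degenerate space of dimension $j$ and sign
$\delta$. By (O1) there is, up to isometry, exactly one non-degenerate
$W$ with $U\perp W\cong\calV$, and $W$ has sign $\delta\epsilon$ if
$n$ is even. If a subspace $U'$ of $\calV$ is isometric to $U$, then
its polar form is non-degenerate. So $\calV=U'\perp U'^\perp$, and
hence $U'^\perp\cong W$. These subspaces thus form one orbit under
$\Orth(\calV)$, of size
$|\Orth(\calV)|/(|\Orth(U)|\,|\Orth(W)|)$. Now apply (O2), noting that
$\calV$ and $W$ have the same $\kappa$ and that $U$ has $\kappa=2$.

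(ii) For $j=1$ this is \eqref{eq_lines}. For $j\geq3$ we borrow the
double count which \cite{KV} uses in characteristic $2$. Consider the
pairs $H\subset U$ of non-degenerate subspaces in which $U$ has
dimension $j$, and $H$ has dimension $j-1$ and sign $1$. Given $H$,
the possible $U$ are the sums $H\perp L$ with $L$ a non-degenerate
line in $H^\perp$. By (i) and \eqref{eq_lines}, the number of pairs is
$$
\frac{q^{(j-1)(n-j+1)}\,w_{j-1,1}\,w_{n-j+1,\epsilon}}
{2\,w_{n,\epsilon}}
\cdot\frac{q^{n-j}P_{n-j}}{w_{n-j+1,\epsilon}} .
$$
By (i) again, each $U$ occurs in $q^{j-1}w_{j-1,1}/(2P_j)$ pairs.
Dividing gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_orth}]
By Remark~\ref{rem_norm}, it suffices to show that
\begin{equation}\label{eq_claim}
q^{-d(J)}\,w_{n,\epsilon}\,a^J_\calV(q)=P_J+\epsilon Q_J .
\end{equation}
We use induction on $|J|$. For $J=\varnothing$ this is the definition
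of $w_{n,\epsilon}$. Otherwise let $j:=\max J$, and regard
$K:=J\setminus\{j\}$ as a subset of $[j-1]$. Then $d(J)=d(K)+j(n-j)$,
and $a^J_\calV$ is the sum of the numbers $a^K_U$ over the
non-degenerate $j$-dimensional subspaces $U$ of $\calV$. If $j$ is
even, Lemma~\ref{lem_sub}(i) and the induction hypothesis show that
the left side of \eqref{eq_claim} is
$$
\frac12\sum_{\delta=\pm1}(P_K+\delta Q_K)
(P_{n-j}+\delta\epsilon Q_{n-j})=P_J+\epsilon Q_J .
$$
If $j$ is odd, then $K$ and $J$ have an odd part, so $Q_K=Q_J=0$. By
Lemma~\ref{lem_sub}(ii), the left side of \eqref{eq_claim} is then
$P_jP_{n-j}\cdot P_K/P_j=P_J$.
\end{proof}

This completes the proof of Theorem~\ref{thm_A}.

\section{Flags of forms}\label{sec_flags}

We now prove Theorems~\ref{thm_B} and~\ref{thm_C}. The idea is to
multiply the series of the layers in a non-commutative ring. The
reciprocal of a product has its factors in reverse order, and this
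accounts for the appearance of $\widetilde\bfB$.

Put $\ell:=r+1$, $n_\rho:=\dim\calV_\rho$, $\bfn:=(n_1,\dots,n_\ell)$
and $T:=t^{2\gamma}=|\F|^{-1}$. Propositions~\ref{prop_su}
and~\ref{prop_orth} provide each layer $\calV_\rho$ with an expansion
\eqref{eq_expansion}, say with data $w_\rho$ and $c_{\rho,A}$. All
layers have the same $\theta$, and we have shown that
\begin{equation}\label{eq_layers}
\lambda(\calV_\rho)=-\theta^{n_\rho}\,w_\rho/\ol{w_\rho}.
\end{equation}
Let $\bfA=(A^{(1)},\dots,A^{(\ell)})$ run over the choices of one
series for each layer. In the symplectic and unitary case the only
choice is $(S,\dots,S)$; in the orthogonal case
$\bfA\in\{P,Q\}^\ell$. Put
$c_\bfA:=\prod_\rho c_{\rho,A^{(\rho)}}$ and $w:=\prod_\rho w_\rho$.

Let $\calR$ be the skew polynomial ring over $\Q(t)$ in
$x_1,\dots,x_\ell$, with relations
$$
x_\rho x_{\rho'}=T\,x_{\rho'}x_\rho\qquad(\rho<\rho').
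$$
The monomials $x^\bfe:=x_\ell^{e_\ell}\cdots x_1^{e_1}$ form a basis,
and $[x^\bfe]g$ denotes the coefficient of $x^\bfe$ in $g\in\calR$.
Define
$$
G^\bfA(z):=A^{(\ell)}(x_\ell z)\cdots A^{(1)}(x_1z)\in\calR[[z]].
$$

\begin{proposition}\label{prop_flags}
For all $J\subseteq[n-1]$,
$$
w\,\alpha^J_{(V,\bfB)}(t)=\sum_\bfA c_\bfA\,[x^\bfn]\,G^\bfA_J .
$$
\end{proposition}

\begin{proof}
A flag $0=U_0\subset U_1\subset\dots\subset U_{s+1}=V$ of type $J$
induces in each $\calV_\rho$ a chain of subspaces
$W_{\sigma\rho}=\gr_\rho U_\sigma$, possibly with repetitions. The
jumps $k_{\sigma\rho}:=\dim(W_{\sigma\rho}/W_{\sigma-1,\rho})$ form a
matrix $\bfk$ of non-negative integers, with row sums $k_\sigma$ and
column sums $n_\rho$. For any such matrix, write
$$
d(J)=\sum_{\sigma<\sigma'}\sum_{\rho,\rho'}
k_{\sigma\rho}k_{\sigma'\rho'}=d_<(\bfk)+d_=(\bfk)+d_>(\bfk),
$$
collecting the terms with $\rho<\rho'$, $\rho=\rho'$ and $\rho>\rho'$
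respectively. All our series have constant term $1$, so zero jumps do
not affect the formulae of Propositions~\ref{prop_su}
and~\ref{prop_orth}. The number of systems $(W_{\sigma\rho})$ of
non-degenerate chains with matrix $\bfk$ is therefore
$|\F|^{d_=(\bfk)}\beta_\bfk$, where
$$
\beta_\bfk:=w^{-1}\sum_\bfA c_\bfA
\prod_{\sigma,\rho}A^{(\rho)}_{k_{\sigma\rho}}
$$
is a product of normalised flag polynomials of the layers.

Each system comes from exactly $|\F|^{d_>(\bfk)}$ flags. To see this,
choose $U_s,\dots,U_1$ in turn. Given $U_{\sigma+1}$, build
$U_\sigma\cap R_\rho$ for $\rho=1,\dots,\ell$. Modulo
$U_\sigma\cap R_{\rho-1}$, it is an arbitrary complement to
$U_{\sigma+1}\cap R_{\rho-1}$ in the preimage of $W_{\sigma\rho}$ in
$U_{\sigma+1}\cap R_\rho$. The subspace to be complemented has
dimension $u=\sum_{\rho'<\rho}k_{\sigma+1,\rho'}$ and codimension
$v=\sum_{\tau\leq\sigma}k_{\tau\rho}$, so there are $|\F|^{uv}$
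choices. The products $uv$ add up to $d_>(\bfk)$.

It follows that $a^J_{(V,\bfB)}$ is a polynomial in $q$ and that
\begin{equation}\label{eq_matrix}
|\F|^{-d(J)}a^J_{(V,\bfB)}(q)=\sum_\bfk T^{d_<(\bfk)}\beta_\bfk
=w^{-1}\sum_\bfA c_\bfA\,[x^\bfn]\,G^\bfA_J .
\end{equation}
The second equality holds because the rows $\bfk_\sigma$ of $\bfk$
satisfy $x^{\bfk_1}\cdots x^{\bfk_{s+1}}=T^{d_<(\bfk)}x^\bfn$.

It remains to check the normalisation. If the forms are alternating
and $J$ has an odd part, then \eqref{eq_matrix} vanishes. Suppose that
this is not so. Exactly one matrix has $d_<(\bfk)=0$, namely the one
obtained by cutting the word $x^\bfn$ into consecutive pieces of
lengths $k_1,\dots,k_{s+1}$. In the symplectic case its entries are
even. Hence in all cases its $\beta_\bfk$ has constant term $1$, and
so has \eqref{eq_matrix}. Thus \eqref{eq_matrix} equals
$\alpha^J_{(V,\bfB)}(t)$.
\end{proof}

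\begin{proof}[Proof of Theorem~\ref{thm_C}]
Let a tilde denote the reversal of a tuple. The rules $\ol t=t^{-1}$
and $\ol{x_\rho}=x_{\ell+1-\rho}$ respect the relations, and so define
a ring automorphism of $\calR$. Since each $A^{(\rho)}$ is
$\theta$-reciprocal,
$$
\ol{G^\bfA}(z)^{-1}
=\Bigl(\ol{A^{(\ell)}}(x_1z)\cdots\ol{A^{(1)}}(x_\ell z)\Bigr)^{-1}
=A^{(1)}(\theta x_\ell z)\cdots A^{(\ell)}(\theta x_1z)
=G^{\widetilde\bfA}(\theta z).
$$
Lemma~\ref{lem_inv} gives
\begin{equation}\label{eq_G}
\sum_J\ol{G^\bfA_J}\,F_J(\bfX^{-1})
=-\theta^n\sum_JG^{\widetilde\bfA}_J\,F_J(\bfX).
\end{equation}
Each $\ol{x^\bfe}$ is a scalar multiple of $x^{\widetilde\bfe}$, and
$\ol{x^\bfn}=x_1^{n_\ell}\cdots x_\ell^{n_1}
=T^{d(I)}x^{\widetilde\bfn}$. Hence
$[x^{\widetilde\bfn}]\,\ol g=T^{d(I)}\,\ol{[x^\bfn]g}$ for all
$g\in\calR$. Take the coefficient of $x^{\widetilde\bfn}$ in
\eqref{eq_G}, multiply by $c_\bfA$ and sum over $\bfA$. By
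Proposition~\ref{prop_flags}, applied to $\bfB$ and to
$\widetilde\bfB$, the result is
$$
T^{d(I)}\,\ol w\,\Ig_{(V,\bfB)}(q,\bfX^{-1})
=-\theta^n\,w\,\Ig_{(V,\widetilde\bfB)}(q^{-1},\bfX).
$$
Finally, $-\theta^nw/\ol w=(-1)^r\prod_\rho\lambda(\calV_\rho)$ by
\eqref{eq_layers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
Let $Y=(-t)^{1/\gamma}$, as in Section~\ref{sec_su}. Then
$q^{2\gamma d(I)}=Y^{-2\gamma^2d(I)}$ and
$\sum_\rho\binom{\gamma n_\rho}2=\binom{\gamma n}2-\gamma^2d(I)$. By
\eqref{eq_lambda}, the factor in Theorem~\ref{thm_C} is
$$
(-1)^{\gamma n-1}\,Y^{-\binom{\gamma n}2-\gamma^2d(I)} .
$$
This equals $(-1)^{m-1}q^{m(m-1)+d(I)/2}$ in the symplectic case and
$(-1)^{n-1}(-q)^{\binom n2+d(I)}$ in the unitary case.
\end{proof}

\appendix

\section{Explicit examples}

\subsection{Quadratic spaces of dimension four}
Here $w_{4,\epsilon}^{-1}=(1-t^2)(1-\epsilon t^2)$, and
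Proposition~\ref{prop_orth} gives
$$
\alpha^\varnothing_\calV=1,\qquad
\alpha^{\{2\}}_\calV=1+t^2,\qquad
\alpha^{\{1,2,3\}}_\calV=(1-t^2)(1-\epsilon t^2).
$$
For the other five sets $J$ it gives $\alpha^J_\calV=1-\epsilon t^2$.
These values agree with the table in the Appendix of~\cite{KV}. When
$\Ig_\calV(q,\bfX^{-1})$ is expanded by \eqref{IP}, the coefficient of
$F_\varnothing(\bfX)$ is
$\sum_J(-1)^{|J|}\alpha^J_\calV(q)=-\epsilon q^4$, which is
$\lambda(\calV)$.

\subsection{A flag of quadratic forms}
Let $n=3$, let $\calV_1$ be a line, and let $\calV_2$ be a plane of
sign $\epsilon$. The plane has $q-\epsilon$ non-degenerate lines, and
a direct count gives
$$
a^{\{1\}}=q(q-\epsilon)+1,\qquad
a^{\{2\}}=q^2+q-\epsilon,\qquad
a^{\{1,2\}}=(q-\epsilon)(q^2+q+1).
$$
For $F_J=\prod_{j\in J}X_j/(1-X_j)$ we obtain
$$
\Ig_{(V,\bfB)}(t,\bfX)=
\frac{1+(t^2-\epsilon t)X_1+(t-\epsilon t^2)X_2-\epsilon t^3X_1X_2}
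{(1-X_1)(1-X_2)} .
$$
Reversing the layers interchanges $X_1$ and $X_2$. Inverting all
variables interchanges them too, and multiplies the function by
$-\epsilon q^3=-q^2\lambda(\calV_1)\lambda(\calV_2)$, as
Theorem~\ref{thm_C} asserts.

\end{document}
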